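\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,thmtools,thm-restate}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Ri}{\mathcal{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Lip}{Lip}

\title{Vietoris--Rips Complexes of Metric Spaces Near a Singular Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

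\begin{document}

\begin{abstract}
Latschev's theorem recovers the homotopy type of a closed Riemannian manifold
from the Vietoris--Rips complex $\mathcal{R}_\beta(S)$ of a nearby metric space
$S$. Its known extensions restrict the singularities of the hidden space through
an upper curvature bound or a condition on the ($\mu$--)reach. We show that for
tame sets no restriction is needed. If $X\subset\mathbb{R}^N$ is any compact
semialgebraic set, or more generally a compact set definable in an o-minimal
structure, then $\mathcal{R}_\beta(S)\simeq X$ for every sufficiently small
$\beta$ and every metric space $S$ with $d_{GH}(S,X)\leq\beta^3$. Here $X$
carries the Euclidean metric. For connected subanalytic sets, we prove the same
result for the geodesic metric. In both settings the exponent $3$ is optimal,
while for polyhedra a bound linear in $\beta$ suffices. The proofs rest on a
local criterion for reconstruction, which also yields a quantitative Latschev
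theorem under a \emph{lower} curvature bound, with constants that depend only on
the dimension and the volume of unit balls.
\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the recovery of a space with singularities from the
Vietoris--Rips complex of a noisy sample. For a metric space $S$ and a scale
$\beta>0$, the simplices of the Vietoris--Rips complex $\Ri_\beta(S)$ are the
non-empty finite subsets of $S$ of diameter less than $\beta$.

Hausmann \cite{hausmann} proved that $\Ri_\beta(M)\simeq M$ for a closed
Riemannian manifold $M$ and all small $\beta$. Latschev \cite{latschev} showed
that $\Ri_\beta(S)\simeq M$ as well, provided that $S$ is close enough to $M$ in
the Gromov--Hausdorff distance. Majhi \cite{majhi-graph} obtained a quantitative
theorem of this kind for metric graphs. He raised the problem of recovering more
general geodesic spaces, and expected that this would require curvature bounds.

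Many simple shapes have no such bounds. The surface of a cube has no upper
curvature bound, and its convexity radius is zero. The horn obtained by rotating
the curve $y=x^2$, $0\leq x\leq1$, about the $x$--axis has neither an upper nor
a lower curvature bound. We show that Latschev's theorem nevertheless holds for
every compact semialgebraic set. Moreover, a single sampling condition serves for
all singularities in all dimensions: the noise should not exceed the cube of the
scale.

\subsection{Motivation}
The Vietoris--Rips complex is widely used in topological data analysis because
it requires nothing but pairwise distances. The shapes behind the data are often
described by polynomial or analytic equations and inequalities. Networks of
curves, polyhedral models, configuration spaces of linkages, and varieties of
low-rank matrices are examples. Such shapes have branches, corners, tangencies,
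and strata of different dimensions, and one rarely knows in advance which of
these occur. It is therefore desirable to have a guarantee that uses the given
distances and makes no assumption on the type of the singularities.

\subsection{Related Work}
Quantitative forms of Latschev's theorem were proved by Majhi for graphs
\cite{majhi-graph} and manifolds \cite{majhi-manifold}, and by Komendarczyk,
Majhi, and Tran \cite{kmt} for compact spaces of curvature bounded above. The
last of these is the closest predecessor of our work. Oudot and Waas \cite{ow}
give a persistent version, again under an upper curvature bound.

For the Euclidean metric, Attali, Lieutier, and Salinas \cite{als} reconstruct
sets of positive $\mu$--reach when $\mu$ is large enough, and Kim et al.\
\cite{kim} give further conditions in terms of the reach and the $\mu$--reach.
These quantities vanish in the presence of a cusp. Already for embedded graphs,
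the Euclidean Vietoris--Rips complex of a sample can have spurious cycles near
the vertices. For this reason it is replaced in \cite{fkmw,majhi-graph,kmm} by
the complex of a path metric. Our results show that, for definable graphs and a
fixed small scale, the spurious cycles disappear once the sample is accurate
enough. For general compact sets of positive weak feature size, earlier methods
use unions of balls \cite{ccl}, or recover homology as the image of a map between
two Vietoris--Rips complexes \cite{co}.

Our proofs borrow several ideas. Pushing the farthest vertex toward a base point
goes back to Rips \cite[III.$\Gamma$.3.23]{bh}. Related devices are Hausmann's
crushings \cite{hausmann}, Zaremsky's discrete Morse theory \cite{zaremsky}, and
Virk's local crushings \cite{virk}. M\'emoli and Wang \cite{mw} show that the
Vietoris--Rips filtration of a compact space is homotopically constant between
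critical values of the diameter; their theorem concerns the space itself and not
its samples. Lipschitz vector fields tangent to strata are familiar from the
theory of Lipschitz stratifications \cite{parusinski}, although we obtain ours
from a selection theorem \cite{fs}. In Section~\ref{sec:cbb} we use an integral
form of Perelman's construction of strictly concave functions
\cite{perelman,kapovitch}. For other quantitative uses of such functions, and for
the gluing of their gradient flows, see \cite{fmy,jl}.

\subsection{Our Contribution}
Section~\ref{sec:prelim} collects definitions and the results that we cite.
Section~\ref{sec:abstract} proves a local criterion for Latschev's theorem to
hold in a compact metric space (Theorem~\ref{thm:criterion}). In
Section~\ref{sec:embedded} we verify it for tame sets. The key observation is
that, near every point and at every small scale, a definable set is almost a cone
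over a point of $\R^N$, which may lie far away and outside the set. This leads to
our two main theorems.

\begin{restatable}[Homotopy Equivalence under the Euclidean Metric]{theorem}{thmeuc}
\label{thm:euc}
Let $X\subset\R^N$ be a compact definable set with the Euclidean metric, and let
$A>0$. There is $\beta_0>0$ such that $\Ri_\beta(S)\simeq X$ for every
$0<\beta\leq\beta_0$ and every metric space $S$ with
\[ d_{GH}(S,X)\leq A\beta^3. \]
If $X$ is a polyhedron, then $A\beta^3$ can be replaced by $c\beta$ for some
$c=c(X)>0$.
\end{restatable}

\begin{restatable}[Homotopy Equivalence under the Geodesic Metric]{theorem}{thmgeo}
\label{thm:geo}
Let $X\subset\R^N$ be a compact, connected subanalytic set with its geodesic
metric $d_X$, and let $A>0$. There is $\beta_0>0$ such that
$\Ri_\beta(S)\simeq X$ for every $0<\beta\leq\beta_0$ and every metric space $S$
with
\[ d_{GH}\big(S,(X,d_X)\big)\leq A\beta^3. \]
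If $X$ is a polyhedron, then $A\beta^3$ can be replaced by $c\beta$ for some
$c=c(X)>0$.
\end{restatable}

To our knowledge, both statements are new even for $S=X$. Since
$d_{GH}\leq d_H$, Theorem~\ref{thm:euc} applies to Euclidean samples: if
$d_H(S,X)\leq\nu$ and $\nu>0$ is small enough, then the scale $\nu^{1/3}$
recovers $X$. Theorem~\ref{thm:geo} extends the path-based reconstruction of
\cite{majhi-graph} to subanalytic sets (Corollary~\ref{cor:path}). The exponent
cannot be lowered in either theorem.

\begin{restatable}[Optimality of the Exponent]{theorem}{thmsharp}
\label{thm:sharp}
Let $\mu<3$. There are a semialgebraic arc $X\subset\R^2$ and a semialgebraic
disk $Y\subset\R^3$ such that, for every sufficiently small $\beta>0$,
\begin{enumerate}[(a)]
\item some finite $S\subset\R^2$ has $d_H(S,X)\leq\beta^\mu$ and
$H_1(\Ri_\beta(S))\neq0$;
\item some finite metric space $S$ has $d_{GH}(S,(Y,d_Y))\leq\beta^\mu$ and
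$H_2(\Ri_\beta(S))\neq0$.
\end{enumerate}
\end{restatable}

Section~\ref{sec:cbb} applies the criterion to a second class of singular
spaces, where it also gives the range of scales. For Riemannian manifolds, the
result requires neither an upper curvature bound nor a bound on the convexity
radius.

\begin{restatable}[Homotopy Equivalence under a Lower Curvature Bound]{theorem}{thmcbb}
\label{thm:cbb}
For each $n\geq2$ there is $c_n>0$ with the following property. Let $X$ be a
compact $n$--dimensional Alexandrov space with curvature at least $-1$ and
diameter at least $1$, in which every unit ball has volume at least
$v\in(0,1]$. If $S$ is a metric space and
\[ 0<\beta\leq c_nv^2,\qquad d_{GH}(S,X)\leq c_nv^4\beta, \]
then $\Ri_\beta(S)\simeq X$.
\end{restatable}

\section{Preliminaries}\label{sec:prelim}
We fix notation here and state the results from tame geometry that we need. All
spaces are assumed to be non-empty.

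\subsection{Metric Spaces}
The open ball in a metric space $(X,d)$ is denoted by $\B(x,r)$, and the
Hausdorff distance in $\R^N$ by $d_H$. A \emph{correspondence} between $X$ and
$(S,d_S)$ is a subset of $X\times S$ that projects onto both factors. Its
\emph{distortion} is the supremum of $|d(x,x')-d_S(s,s')|$ over its elements
$(x,s)$ and $(x',s')$. The \emph{Gromov--Hausdorff distance} $d_{GH}(S,X)$ is
half the infimum of the distortions.

\begin{definition}[Packing Bound]
An integer $m$ is a \emph{packing bound} for $X$ at scale $\beta$ if no ball
$\B(x,3\beta)$ contains more than $m$ points with mutual distances at least
$\beta$.
\end{definition}
By comparing volumes, $7^N$ is a packing bound for any subset of $\R^N$ at any
scale.

We abbreviate absolute neighborhood retract to ANR. Compact triangulable spaces
are ANRs, and so are compact, finite-dimensional, locally contractible metric
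spaces. We will also use the following finiteness principle.

\begin{theorem}[Lipschitz Selection {\cite[Theorem 1.1]{fs}}]\label{thm:fs}
Let $F$ assign a non-empty compact convex subset of $\R^N$ to each point of a
metric space. If the restriction of $F$ to every set of at most $2^N$ points has
a $\lambda$--Lipschitz selection, then $F$ has a $C_N\lambda$--Lipschitz
selection, where $C_N$ depends only on $N$.
\end{theorem}

\subsection{Simplicial Complexes}
We identify a simplicial complex with its geometric realization, taken with the
weak topology. The \emph{support} of a point is the set of vertices at which its
barycentric coordinates are positive. A complex is \emph{flag} if every finite
set of pairwise adjacent vertices is a simplex.

For a surjection $\pi\colon V\to X$ onto a metric space, let $\Ri_\beta(\pi)$ be
the flag complex on $V$ in which $a,b$ are adjacent when
$d(\pi(a),\pi(b))<\beta$. The map $\Ri_\beta(\pi)\to\Ri_\beta(X)$ induced by
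$\pi$ is a homotopy equivalence. Indeed, any section $\iota$ of $\pi$ is
simplicial, and $\iota\circ\pi$ is contiguous to the identity.

The next fact is a standard argument from shape theory. Its proof is in the
Appendix.

\begin{proposition}[Small Scales]\label{prop:anr}
Let $X$ be a compact metric ANR. If the inclusion
$\Ri_\alpha(X)\hookrightarrow\Ri_\beta(X)$ is a homotopy equivalence for every
$0<\alpha<\beta$, then $\Ri_\beta(X)\simeq X$.
\end{proposition}

\subsection{Definable Sets}
\emph{Definable} means definable, with parameters, in a fixed o-minimal expansion
of the real field; see \cite{vdd}. The reader may think of semialgebraic sets. A
set described by a first-order formula involving definable sets is definable,
and a definable subset of $\R$ is a finite union of points and intervals. We use
the following facts from \cite[Chapters 3, 6, 7, 8]{vdd}.
\begin{enumerate}[(i)]
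\item A compact definable set $X$ is triangulable. It also has a finite partition
into definable $C^1$ submanifolds without boundary, called \emph{cells}.
\item (Definable choice.) A definable family of non-empty sets has a definable
selection.
\item A definable function $h\colon(0,b)\to\R$ is $C^1$ and monotone near $0$.
\end{enumerate}
We fix a partition as in (i), and write $T_y\subset\R^N$ for the tangent space at
$y\in X$ of the cell containing $y$. The spaces $T_y$ form a definable family. A
\emph{polyhedron} is the union of a finite geometric simplicial complex, and we
take its open simplices as cells.

For a bounded definable map $h\colon(0,b)\to\R^N$, we have
\begin{equation}\label{eq:euler}
\beta h'(\beta)\to0\quad\text{as }\beta\to0.
\end{equation}
Indeed, by (iii) each coordinate of $\beta h'(\beta)$ has a limit in
$[-\infty,\infty]$. A non-zero limit would make $h$ unbounded, because
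$1/\beta$ is not integrable at $0$.

Compact subanalytic subsets of $\R^N$, which include the compact semialgebraic
sets, are definable in the o-minimal structure $\R_{\mathrm{an}}$. We use this
structure whenever $X$ is subanalytic. Its one-variable functions have convergent
Puiseux expansions \cite{vdd-an}. So, for a function $h\colon(0,b)\to\R$
definable in $\R_{\mathrm{an}}$,
\begin{equation}\label{eq:puiseux}
\text{either }h=0\text{ near }0,\quad\text{or}\quad
\lim_{\beta\to0}\frac{\beta h'(\beta)}{h(\beta)}\text{ exists and is rational.}
\end{equation}

The \emph{geodesic metric} $d_X(y,z)$ is the infimum of the Euclidean lengths of
the paths in $X$ from $y$ to $z$.

\begin{theorem}[Kurdyka--Orro {\cite[Proposition 3]{ko}}]\label{thm:ko}
Let $X\subset\R^N$ be compact and subanalytic, and let $\eps>0$. Then $X$ is a
finite union of closed sets $X_1,\ldots,X_k$ such that
$d_X(y,z)\leq(1+\eps)\norm{y-z}$ whenever $y,z$ lie in the same $X_i$.
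\end{theorem}

Suppose that $X$ is also connected, and take $\eps=1$. It follows that $d_X$ is
finite and induces the Euclidean topology. Thus $(X,d_X)$ is a compact ANR in
which any two points are joined by a shortest path. It also follows that $13^Nk$
is a packing bound for $(X,d_X)$ at every scale.

\section{Abstract Metric Spaces}\label{sec:abstract}
Let $(X,d)$ be a compact metric space. Noise makes it impossible to predict which
pairs at distance close to $\beta$ become edges of $\Ri_\beta(S)$. In this
section we give a local condition under which the choice of these edges does not
affect the homotopy type.

\subsection{Ordered Contractions}
A homotopy in a simplicial complex moves the vertices of a simplex one at a time.
So we ask for a map that shrinks distances, together with an order in which the
points can be moved safely.

\begin{definition}[Ordered Contraction]\label{def:contraction}
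Let $\beta>0$ and $\tau\in(0,1)$. An \emph{ordered contraction} of $U\subset X$,
at scale $\beta$ and with rate $\tau$, is a pair of maps $\phi\colon U\to X$ and
$f\colon U\to\R$ such that
\begin{equation}\label{eq:contraction}
\max\big\{d(\phi(y),z),\ d(\phi(y),\phi(z))\big\}
\leq(1-\tau)\max\{d(y,z),\beta\}
\end{equation}
for all $y,z\in U$ with $d(y,z)<2\beta$ and $f(z)\leq f(y)$.

We call $X$ \emph{$\tau$--contractive at scale $\beta$} if, for some packing
bound $m$ at scale $\beta$, every ball $\B(x,(m+3)\beta)$ has such an ordered
contraction.
\end{definition}

The maps need not be continuous, and the contractions of different balls need not
be compatible. Taking $z=y$ shows that $d(\phi(y),y)<\beta$.

\begin{lemma}[Gluing of Contractions]\label{lem:gluing}
Let $X$ be $\tau$--contractive at scale $\beta$, and set $\delta=\tau\beta/2$.
Let $\pi\colon V\to X$ be a surjection and $\K$ a flag complex with
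\[ \Ri_{\beta-\delta}(\pi)\subset\K\subset\Ri_{\beta+\delta}(\pi). \]
Then the inclusion of $\K_0=\Ri_{\beta-\delta}(\pi)$ into $\K$ is a homotopy
equivalence.
\end{lemma}
\begin{proof}
Let $x_1,\ldots,x_J$ be a maximal set of points of $X$ with mutual distances at
least $\beta$. Let $U_j=\B(x_j,(m+3)\beta)$, and let $\K^j$ be the subcomplex of
$\K$ induced on $\pi^{-1}(U_j)$.

\smallskip\noindent\emph{Step 1: local homotopies.}
Fix $j$ and an ordered contraction $(\phi,f)$ of $U_j$. For each vertex $a$ of
$\K^j$, choose $a^*\in V$ with $\pi(a^*)=\phi(\pi(a))$. Totally order the
vertices of $\K^j$ so that $f\circ\pi$ is non-increasing. For a simplex
$\sigma=[a_0,\ldots,a_l]$ of $\K^j$ written in this order, consider the sets
\[ \sigma_i=\{a_0^*,\ldots,a_i^*,a_i,\ldots,a_l\},\qquad 0\leq i\leq l. \]
We have $(1-\tau)(\beta+\delta)<\beta-\delta$. So, by \eqref{eq:contraction},
every pair in $\sigma_i$ that involves a starred vertex spans a simplex of
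$\K_0$. All other pairs lie in $\sigma$. Since both complexes are flag,
$\sigma_i\in\K$, and $\sigma_i\in\K_0$ if $\sigma\in\K_0$.

The standard triangulation of the prisms $\sigma\times[0,1]$ now gives a homotopy
$H^j_s\colon\K^j\to\K$, $s\in[0,1]$, with the following properties:
\begin{enumerate}[(a)]
\item $H^j_0$ is the inclusion, and $H^j_1$ takes values in $\K_0$;
\item $H^j_s$ maps $\K^j\cap\K_0$ into $\K_0$;
\item under $\pi$, each vertex in the support of $H^j_s(\xi)$ is within $\beta$
of a vertex in the support of $\xi$.
\end{enumerate}

\smallskip\noindent\emph{Step 2: cutoff functions.}
Give each $a\in V$ a label $j$ with $d(\pi(a),x_j)<\beta$. For $\xi\in\K$, let
$w_j(\xi)$ be the sum of its barycentric coordinates at the vertices labeled $j$.
Let $\mathcal{A}_j$ be the union of the closed simplices of $\K$ that have a
vertex labeled $j$. Then $w_j=0$ outside $\mathcal{A}_j$, and $\pi$ maps the
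vertices of $\mathcal{A}_j$ into $\B(x_j,3\beta)$.

Apply the packing bound at the image of any vertex in the support of $\xi$. It
shows that at most $m$ of the numbers $w_j(\xi)$ are positive. Their sum is $1$.
Thus the continuous functions $\chi_j=\min\{1,mw_j\}$ have the property that, at
every point, at most $m$ of them are positive and at least one equals $1$.

\smallskip\noindent\emph{Step 3: composition.}
Let $G_0$ be the identity of $\K$, and define inductively
\[
G_j(\xi)=\begin{cases}
H^j_{\chi_j(\xi)}\big(G_{j-1}(\xi)\big),&\xi\in\mathcal{A}_j,\\
G_{j-1}(\xi),&\chi_j(\xi)=0.
\end{cases}
\]
The cutoff is always evaluated at the original point $\xi$, so each point is
moved in at most $m$ steps. By (c), if $\xi\in\mathcal{A}_j$, then $\pi$ maps the
support of $G_{j-1}(\xi)$ into $\B(x_j,3\beta+m\beta)=U_j$. Hence the first
formula makes sense. The two formulas are defined on closed sets that cover $\K$,
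and they agree on the overlap, so $G_j$ is continuous.

Replacing $\chi_j$ by $s\chi_j$ gives a homotopy from $G_{j-1}$ to $G_j$, and by
(b) these homotopies keep $\K_0$ inside $\K_0$. For any $\xi\in\K$, choose $j$
with $\chi_j(\xi)=1$. Then $G_j(\xi)\in\K_0$ by (a), and $G_J(\xi)\in\K_0$ by
(b). Therefore $G_J\colon\K\to\K_0$ is a homotopy inverse of the inclusion.
\end{proof}

\subsection{Homotopy Equivalence}
In the following criterion, the rate is allowed to degenerate as the scale tends
to zero. This is what permits cusps.

\begin{theorem}[Local Criterion]\label{thm:criterion}
Let $X$ be a compact metric ANR and $\beta>0$. Suppose that for each
$b\in(0,\beta]$ there is $\tau(b)\in(0,1)$ such that $X$ is
$\tau(b)$--contractive at scale $b$. Then $\Ri_\beta(S)\simeq X$ for every metric
space $S$ with
\[ d_{GH}(S,X)<\tfrac14\tau(\beta)\beta. \]
\end{theorem}
\begin{proof}
Write $\delta(b)=\tau(b)b/2$. Apply Lemma~\ref{lem:gluing} at scale $b$, with
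$\pi$ the identity and $\K=\Ri_s(X)$ for $|s-b|\leq\delta(b)$. It follows that
all inclusions between Vietoris--Rips complexes of $X$ with scales in
$[b-\delta(b),b+\delta(b)]$ are homotopy equivalences. Any compact interval in
$(0,\beta]$ is covered by the interiors of finitely many such intervals. So all
inclusions between scales in $(0,\beta]$ are homotopy equivalences. By
Proposition~\ref{prop:anr}, $\Ri_b(X)\simeq X$ for all $b\in(0,\beta]$.

Now let $\delta=\delta(\beta)$, and let $V\subset X\times S$ be a correspondence
of distortion less than $\delta$, with projections $\pi_X$ and $\pi_S$. Then
\[ \Ri_{\beta-\delta}(\pi_X)\subset\Ri_\beta(\pi_S)\subset\Ri_{\beta+\delta}(\pi_X). \]
By Lemma~\ref{lem:gluing},
$\Ri_\beta(S)\simeq\Ri_\beta(\pi_S)\simeq\Ri_{\beta-\delta}(\pi_X)
\simeq\Ri_{\beta-\delta}(X)\simeq X$.
\end{proof}

\section{Embedded Singular Sets}\label{sec:embedded}
Let $X\subset\R^N$ be compact and definable. If $X$ is a cone with apex $p$, then
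a slight homothety toward $p$ is an ordered contraction, in which the points
farthest from $p$ move first. In Section~\ref{sec:apex} we find a substitute for
$p$ at every point and every small scale. Sections~\ref{sec:euc}
and~\ref{sec:geo} turn it into ordered contractions for the two metrics, and
Section~\ref{sec:sharp} proves optimality.

\subsection{Approximate Apexes}\label{sec:apex}
Fix a number $R\geq1$, and write $X_{x,\beta}=\{y\in X:\norm{y-x}\leq R\beta\}$.

\begin{definition}[$\eta$--Apex]
A point $p\in\R^N$ is an \emph{$\eta$--apex} at $(x,\beta)$ if there is a map
$e\colon X_{x,\beta}\to\R^N$ such that
\[ \norm{e(y)}\leq\eta\beta\quad\text{and}\quad p-y+e(y)\in T_y
\qquad\text{for all }y\in X_{x,\beta}. \]
The apex is \emph{$\Lambda$--Lipschitz} if $e$ can be chosen
$\Lambda$--Lipschitz for the Euclidean metric.
\end{definition}

For example, consider the region $|x_2|\leq x_1^2$ near $x=(s,0)$, at the scale
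$\beta=s^2$. The natural apex is $(s/2,0)$, where the tangent lines to the two
boundary curves meet. It is not the singular point, and its distance from $x$ is
much larger than $\beta$.

\begin{proposition}[Existence of Apexes]\label{prop:apex}
Let $X\subset\R^N$ be compact and definable.
\begin{enumerate}[(a)]
\item For every $\eta>0$ there is $\beta_0>0$ such that, for all $x\in X$ and
$0<\beta\leq\beta_0$, there is an $\eta$--apex $p$ at $(x,\beta)$ with
$\norm{p-x}\leq\eta$.
\item If $X$ is subanalytic, there is $\Lambda$, independent of $\eta$, such that
\textup{(a)} holds with a $\Lambda$--Lipschitz apex.
\item If $X$ is a polyhedron, there are $C_0,\beta_0>0$ such that, for all
$x\in X$ and $0<\beta\leq\beta_0$, there is an apex $p$ at $(x,\beta)$ with
$e=0$ and $\norm{p-x}\leq C_0\beta$.
\end{enumerate}
\end{proposition}
\begin{proof}
We begin with a computation. Let $x(\beta)\in X$ and
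$y(\beta)\in X_{x(\beta),\beta}$ be definable curves, defined for small
$\beta>0$. Near $0$ they are $C^1$ and $y$ stays in one cell, so $y'\in T_y$. Set
\begin{equation}\label{eq:pe}
p=x-\beta x',\qquad e=y-p-\beta y'.
\end{equation}
The curve $g=(y-x)/\beta$ is bounded, and $e=-\beta^2g'$. Applying
\eqref{eq:euler} to $x$ and to $g$, we get
\begin{equation}\label{eq:limits}
p-y+e\in T_y,\qquad\norm{p-x}\to0,\qquad\norm{e}/\beta\to0
\qquad\text{as }\beta\to0.
\end{equation}
Note that $p$ depends only on the curve $x$.

(a) Call $\beta$ bad if the required apex fails to exist for some $x\in X$. The
bad scales form a definable set. If (a) fails, this set contains an interval
$(0,b)$, on which we choose a witness $x(\beta)$ definably. Define $p(\beta)$ by
\eqref{eq:pe}. For small $\beta$ we have $\norm{p-x}\leq\eta$, so $p$ is not an
$\eta$--apex. We can therefore choose $y(\beta)\in X_{x(\beta),\beta}$ definably
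with $\dist(p-y,T_y)>\eta\beta$. This contradicts \eqref{eq:limits}.

(b) Let $M=2^N$. Call a triple $(\lambda,\eta,\beta)$ of positive numbers good if
for every $x\in X$ there is $p$ with $\norm{p-x}\leq\eta$ and with the following
property: for all $y_1,\ldots,y_M\in X_{x,\beta}$, there are vectors
$e_1,\ldots,e_M$ such that
\begin{equation}\label{eq:good}
\norm{e_i}\leq\eta\beta,\qquad p-y_i+e_i\in T_{y_i},\qquad
\norm{e_i-e_j}\leq\lambda\norm{y_i-y_j}.
\end{equation}
This is a definable condition. For a good triple, apply Theorem~\ref{thm:fs} to
the compact convex sets
$F(y)=\{e:\norm e\leq\eta\beta,\ p-y+e\in T_y\}$. It shows that $p$ is a
$C_N\lambda$--Lipschitz $\eta$--apex. So it suffices to find one $\lambda$ such
that, for every $\eta$, the triple $(\lambda,\eta,\beta)$ is good for all small
$\beta$.

Suppose there is none. By o-minimality and definable choice, there is a definable
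function $\eta(\lambda)>0$ such that $(\lambda,\eta(\lambda),\beta)$ fails to be
good for all small $\beta$. Choose a witness $x(\lambda,\beta)$ definably, and
set $p=x-\beta\,\partial_\beta x$ where this derivative exists. Wherever
$\norm{p-x}\leq\eta(\lambda)$, choose definably points
$y_i(\lambda,\beta)\in X_{x,\beta}$ for which \eqref{eq:good} has no solution.
For each fixed $\lambda$, all these maps are defined for all small $\beta$.

Let $h$ be a coordinate of one of the differences $y_i-y_j$. Define
$r_h(\lambda)=\lim_{\beta\to0}\beta\,\partial_\beta h/h$, with $r_h(\lambda)=0$
if $h(\lambda,\cdot)$ vanishes near $0$. The function $r_h$ is definable, and by
\eqref{eq:puiseux} its values are rational. A definable set of rational numbers
is finite. So there is a number $r$ with $|r_h(\lambda)|\leq r$ for all $h$ and
all $\lambda$.

Now fix $\lambda=r+2$, and let $e_i=y_i-p-\beta\,\partial_\beta y_i$. By
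\eqref{eq:limits}, the first two conditions of \eqref{eq:good} hold for small
$\beta$. The coordinates of $e_i-e_j$ are the functions
$h-\beta\,\partial_\beta h$, and $|h-\beta\,\partial_\beta h|\leq(r+2)|h|$ for
small $\beta$. So the third condition holds too. This contradicts the choice of
the $y_i$.

(c) Consider a family $\sigma_1,\ldots,\sigma_l$ of closed simplices of $X$. If
their intersection is empty, then $\max_i\dist(x,\sigma_i)$ has a positive
minimum over $x\in X$. Otherwise, Hoffman's error bound for linear inequalities
\cite{hoffman} gives a constant $C$ with
$\dist(x,\bigcap_i\sigma_i)\leq C\max_i\dist(x,\sigma_i)$ for all $x$. There are
finitely many families. So, for small $\beta$, the closed simplices that meet
$X_{x,\beta}$ have a common point $p$ with $\norm{p-x}\leq CR\beta$. Then
$p-y\in T_y$ for all $y\in X_{x,\beta}$.
\end{proof}

We will use the tangency condition through the following observation. Let $w(s)$
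be a $C^1$ curve in $\R^N$, and let $u(s)=\dist(w(s),X)$, a locally Lipschitz
function. Suppose that $u$ is positive and differentiable at $s$. Let $q$ be a
point of $X$ nearest to $w(s)$, and let $\mathbf n=(w(s)-q)/u(s)$. Then
\begin{equation}\label{eq:normal}
\mathbf n\perp T_q\qquad\text{and}\qquad u'(s)=\ip{w'(s)}{\mathbf n}.
\end{equation}
The first relation holds because $q$ minimizes the distance to $w(s)$ on its
cell. The second holds because $u\leq\norm{w-q}$, with equality at $s$.

\subsection{Homotopy Equivalence for the Euclidean Metric}\label{sec:euc}
In this subsection, $X$ has the Euclidean metric, $m=7^N$, and $R=m+4$.

\begin{lemma}[Euclidean Contraction]\label{lem:euc}
Let $p$ be a $\frac1{16}$--apex at $(x,\beta)$, and let
$L\geq\norm{p-x}+R\beta$. Then $U=\B(x,(m+3)\beta)$ has an ordered contraction at
scale $\beta$ with rate $\beta^2/(16L^2)$.
\end{lemma}
\begin{proof}
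Set $t=\beta^2/(2L^2)\leq\frac12$. For $y\in U$, let $y_s=(1-s)y+sp$. Define
$\phi(y)$ to be a point of $X$ nearest to $y_t$, and let $f(y)=\norm{y-p}$.

We first estimate $u(s)=\dist(y_s,X)$ for $s\in[0,t]$. Since
$\norm{y_s-y}\leq tL\leq\beta/2$, a point $q\in X$ nearest to $y_s$ is within
$\beta$ of $y$, and so lies in $X_{x,\beta}$. At almost every $s$ with $u(s)>0$,
\eqref{eq:normal} gives
\[
(1-s)u'(s)=\ip{p-y_s}{\mathbf n}=\ip{p-q}{\mathbf n}-u(s)
=-\ip{e(q)}{\mathbf n}-u(s)\leq\frac{\beta}{16}.
\]
As $u(0)=0$, it follows that $\norm{\phi(y)-y_t}=u(t)\leq t\beta/8$.

Now let $y,z\in U$ with $f(z)\leq f(y)$, and put $D=\max\{\norm{y-z},\beta\}$.
Expanding $\norm{z-p}^2\leq\norm{y-p}^2$ gives
$2\ip{y-z}{p-y}\leq-\norm{y-z}^2$. Therefore
\[
\norm{y_t-z}^2\leq(1-t)\norm{y-z}^2+t^2L^2\leq(1-t/2)D^2,
\]
and so $\norm{y_t-z}\leq(1-t/4)D$. We conclude that
\begin{align*}
\norm{\phi(y)-z}&\leq(1-t/4)D+t\beta/8\leq(1-t/8)D,\\
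\norm{\phi(y)-\phi(z)}&\leq(1-t)\norm{y-z}+t\beta/4\leq(1-t/8)D.\qedhere
\end{align*}
\end{proof}

\thmeuc*
\begin{proof}
Choose $L>0$ with $64AL^2<1$. Apply Proposition~\ref{prop:apex}(a) with
$\eta=\min\{\frac1{16},\frac L2\}$, and decrease $\beta_0$ so that
$R\beta_0\leq L/2$. By Lemma~\ref{lem:euc}, $X$ is
$\beta^2/(16L^2)$--contractive at every scale $\beta\leq\beta_0$.
Theorem~\ref{thm:criterion} gives $\Ri_\beta(S)\simeq X$ whenever
$d_{GH}(S,X)<\beta^3/(64L^2)$, and this bound exceeds $A\beta^3$.

For a polyhedron, use Proposition~\ref{prop:apex}(c) and $L=(C_0+R)\beta$. The
rate is then independent of $\beta$, so Theorem~\ref{thm:criterion} gives a
linear bound.
\end{proof}

\begin{remark}
Suppose that $X$ is semialgebraic and given by polynomials with rational
coefficients. For rational $\eta$, the bad scales in the proof of
Proposition~\ref{prop:apex}(a) are described by an explicit first-order formula.
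A valid $\beta_0$ can therefore be computed by quantifier elimination.
\end{remark}

\subsection{Homotopy Equivalence for the Geodesic Metric}\label{sec:geo}
In this subsection, $X$ is compact, connected, and subanalytic. We let $m$ be a
packing bound for $(X,d_X)$ at all scales, and $R=m+5$. Passing to nearest points
gives no control of the lengths of paths, so we use the flow of the field
$p-y+e(y)$ instead. The derivative of $e$ is bounded but need not be small. The
next lemma shows that its total effect on a shortest path is small all the same.

\begin{lemma}[Cancellation along Shortest Paths]\label{lem:cancel}
For every $\eps>0$ there is an integer $k\geq1$ such that, for every unit-speed
shortest path $\gamma\colon[0,\ell]\to X$ and every Lipschitz map
$W\colon[0,\ell]\to\R^N$,
\[
\left|\int_0^\ell\ip{\gamma'}{W'}\,ds\right|\leq2k\sup\norm W+\eps\ell\Lip(W).
\]
\end{lemma}
\begin{proof}
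Take the closed pieces $X_1,\ldots,X_k$ of Theorem~\ref{thm:ko}, with constant
$1+\eps^2/2$. Let $s_0=0$. If $s_{j-1}<\ell$, some piece contains $\gamma(s)$ for
a sequence of times $s$ strictly decreasing to $s_{j-1}$, and hence contains
$\gamma(s_{j-1})$. Let $s_j$ be the last time at which $\gamma$ lies in that
piece. No piece is used twice. So we obtain a partition of $[0,\ell]$ into at
most $k$ intervals $I_j=[s_{j-1},s_j]$.

Let $\ell_j$ be the length of $I_j$, and write
$\gamma(s_j)-\gamma(s_{j-1})=c_j\mathbf u_j$ with $c_j>0$ and
$\norm{\mathbf u_j}=1$. Since $\gamma$ is a shortest path,
$c_j\leq\ell_j\leq(1+\eps^2/2)c_j$. Hence
\[
\int_{I_j}\norm{\gamma'-\mathbf u_j}^2\,ds=2(\ell_j-c_j)\leq\eps^2\ell_j.
\]
By the Cauchy--Schwarz inequality,
$|\int_{I_j}\ip{\gamma'-\mathbf u_j}{W'}|\leq\eps\ell_j\Lip(W)$. Also
$|\int_{I_j}\ip{\mathbf u_j}{W'}|\leq2\sup\norm W$. Summing over $j$ proves the
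lemma.
\end{proof}

\begin{lemma}[Geodesic Contraction]\label{lem:geo}
For every $\Lambda\geq0$ there are $\eta,C>0$ with the following property. Let
$p$ be a $\Lambda$--Lipschitz $\eta$--apex at $(x,\beta)$, and let
$L\geq\norm{p-x}+C\beta$. Then the ball $U=\B(x,(m+3)\beta)$ of $(X,d_X)$ has an
ordered contraction at scale $\beta$ with rate $\beta^2/(144L^2)$.
\end{lemma}
\begin{proof}
Let $\Gamma=\Lambda+1$ and $\eps=1/(16(3\Gamma+2))$, and let $k$ be given by
Lemma~\ref{lem:cancel}. Set
\[
\eta=\frac1{128k},\qquad C=\max\{R+1,\,3\Gamma,\,1/\eta\},\qquad
t=\frac{\beta^2}{36L^2}.
\]
Then $tL\leq\eta\beta\leq\beta/128$ and $\exp(\Gamma t)\leq2$.

\smallskip\noindent\emph{Step 1: the flow.}
Extend $e$ to $\R^N$ by Kirszbraun's theorem, and compose it with the
nearest-point projection onto the closed ball of radius $\eta\beta$ about $0$.
The extension is $\Lambda$--Lipschitz and bounded by $\eta\beta$. The vector
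field $Z(w)=p-w+e(w)$ is $\Gamma$--Lipschitz, and $\norm{Z(w)}\leq L$ when
$\norm{w-x}\leq R\beta$. Let $\Phi_s$ be its flow.

Take $y\in X$ with $\norm{y-x}\leq(m+4)\beta$, and let $w(s)=\Phi_s(y)$ for
$s\in[0,t]$. This curve has speed at most $L$. A point $q\in X$ nearest to $w(s)$
is within $2tL$ of $y$, so $Z(q)\in T_q$. By \eqref{eq:normal}, the function
$u=\dist(w,X)$ satisfies
\[ u'=\ip{Z(w)-Z(q)}{\mathbf n}\leq\Gamma u \]
almost everywhere on the set where it is positive. Since $u(0)=0$, the curve
stays in $X$.

For $y\in U$, define $\phi(y)=\Phi_t(y)$ and $f(y)=\norm{y-p}$. Then
$d_X(y,\phi(y))\leq tL$. Let $y,z\in U$ satisfy $\ell=d_X(y,z)<2\beta$ and
$f(z)\leq f(y)$. If $\ell<\beta/2$, both distances in \eqref{eq:contraction} are
at most $\beta/2+2tL\leq(1-t/4)\beta$, as required. So we assume
$\ell\geq\beta/2$.

\smallskip\noindent\emph{Step 2: deforming a shortest path.}
Let $\gamma\colon[0,\ell]\to X$ be a unit-speed shortest path from $y$ to $z$. It
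stays within $(m+4)\beta$ of $x$. Let $a(s)$ be either $1-s/\ell$ or the constant
$1$. By Step 1,
\[ \widetilde\gamma(s)=\Phi_{ta(s)}(\gamma(s)) \]
is a path in $X$. It joins $\phi(y)$ to $z$ in the first case, and $\phi(y)$ to
$\phi(z)$ in the second. We can write
\[
\widetilde\gamma=\gamma+taV,\qquad\text{where }
V(s)=\int_0^1Z\big(\Phi_{\theta ta(s)}(\gamma(s))\big)\,d\theta.
\]
Each map $s\mapsto\Phi_{\theta ta(s)}(\gamma(s))$ has Lipschitz constant at most
$\exp(\Gamma t)+tL/\ell\leq3$. So $\Lip(V)\leq3\Gamma$ and $\norm V\leq L$, which
gives
\begin{equation}\label{eq:second}
\norm{(aV)'}\leq L/\ell+3\Gamma\leq3L/\beta.
\end{equation}
Put $E=V-(p-\gamma)$. The definition of $Z$ gives
$\norm E\leq tL+\eta\beta\leq4\eta\ell$, and $\Lip(E)\leq3\Gamma+1$. Hence
$\Lip(aE)\leq3\Gamma+2$, and Lemma~\ref{lem:cancel} yields
\begin{equation}\label{eq:error}
\left|\int_0^\ell\ip{\gamma'}{(aE)'}\,ds\right|
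\leq8k\eta\ell+\eps\ell(3\Gamma+2)=\frac\ell8.
\end{equation}
Since $a'$ is a non-positive constant and $f(z)\leq f(y)$, we also have
\begin{equation}\label{eq:main}
\int_0^\ell\ip{\gamma'}{(a(p-\gamma))'}\,ds
=-\int_0^\ell a\,ds+\frac{a'}2\big(f(y)^2-f(z)^2\big)\leq-\frac\ell2.
\end{equation}

\smallskip\noindent\emph{Step 3: the length.}
Almost everywhere,
\[
\norm{\widetilde\gamma'}\leq\frac{1+\norm{\widetilde\gamma'}^2}2
=1+t\ip{\gamma'}{(aV)'}+\frac{t^2}2\norm{(aV)'}^2.
\]
By \eqref{eq:second}, \eqref{eq:error}, and \eqref{eq:main}, the length of
$\widetilde\gamma$ is at most
\[
\ell-\frac{3t\ell}8+\frac{9t^2L^2\ell}{2\beta^2}=\Big(1-\frac t4\Big)\ell.
\]
This proves \eqref{eq:contraction} with rate $t/4$.
\end{proof}

\thmgeo*
\begin{proof}
Take $\Lambda$ from Proposition~\ref{prop:apex}(b), and then $\eta,C$ from
Lemma~\ref{lem:geo}. This order of choices is possible because $\Lambda$ does not
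depend on $\eta$. Choose $L>0$ with $576AL^2<1$. Apply
Proposition~\ref{prop:apex}(b) with $\min\{\eta,L/2\}$ in place of $\eta$, and
decrease $\beta_0$ so that $C\beta_0\leq L/2$. By Lemma~\ref{lem:geo},
$(X,d_X)$ is $\beta^2/(144L^2)$--contractive at every scale $\beta\leq\beta_0$.
Theorem~\ref{thm:criterion} applies whenever the Gromov--Hausdorff distance is
less than $\beta^3/(576L^2)$, which exceeds $A\beta^3$.

For a polyhedron, use Proposition~\ref{prop:apex}(c), $\Lambda=0$, and
$L=(C_0+C)\beta$. The rate is again independent of $\beta$.
\end{proof}

The geodesic metric can be estimated from a Euclidean sample $S$. Following
\cite{fkmw,majhi-graph}, let $d^\eps(a,b)$ be the infimum of the lengths of
chains in $S$ from $a$ to $b$ whose steps are shorter than $\eps$. Let
$\Ri^\eps_\beta(S)$ be the Vietoris--Rips complex of $(S,d^\eps)$. The following
consequence of Theorem~\ref{thm:geo} is proved in the Appendix.

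\begin{corollary}[Path-Based Reconstruction]\label{cor:path}
Let $X\subset\R^N$ be compact, connected, and subanalytic. For every sufficiently
small $\beta>0$ there is $\zeta>0$ such that $\Ri^\eps_\beta(S)\simeq X$ whenever
$0<\eps<\zeta$ and $S\subset\R^N$ satisfies $d_H(S,X)<\zeta\eps$.
\end{corollary}

\subsection{Optimality}\label{sec:sharp}
Where a cusp has width comparable to $\beta$ and slope $\theta$, noise of order
$\theta^2\beta$ can create a spurious cycle. For very flat cusps, $\theta$ is
almost as small as $\beta$.

\thmsharp*
\begin{proof}
Fix an integer $k\geq2$ with $3-2/k>\mu$. In each part we find a cycle in which a
maximal simplex has a non-zero coefficient. Such a cycle is not a boundary. We
first build an infinite sample with error $O(h)$, where $h=O(\beta^{3-2/k})$. A
finite $h$--dense set of its points that contains the vertices of the cycle then
has the required properties for small $\beta$.

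(a) Let $X=\{(s,0):0\leq s\leq1\}\cup\{(s,s^k):0\leq s\leq1\}$. Set
\[
s_0=\beta^{1/k},\qquad\theta=ks_0^{k-1},\qquad
h=\tfrac12\theta^2\beta=\tfrac12k^2\beta^{3-2/k}.
\]
Let $a=(s_0,0)$ and $b=(s_0,\sqrt{\beta^2-h^2})$. Let $S$ consist of $a$, $b$,
and the two sets
\[
S_0=\{(s,0):0\leq s\leq1,\ |s-s_0|\geq h\},\qquad
S_1=\{(s,s^k+h):0\leq s\leq1\}.
\]
Then $d_H(S,X)\leq h$. Every point of $S_0$ is at distance at least $\beta$ from
$b$. The convex curve $S_1$ lies above its tangent line at $s=s_0$, and the
distance from $a$ to this line is $(\beta+h)/\sqrt{1+\theta^2}\geq\beta$. So the
edge $[a,b]$ is a maximal simplex of $\Ri_\beta(S)$. For small $\beta$ we have
$2h<\beta$. There is then another edge path from $a$ to $b$, which runs along
$S_0$ to the origin and returns along $S_1$. This gives the cycle.

(b) Let $Y=\{(s,w)\in[0,1]\times\R^2:\norm w=s^k\}$. For small $s_0>0$, set
\[
r=s_0^k,\qquad\theta=ks_0^{k-1},\qquad\ell=\tfrac{2\pi}3r,\qquad
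h=3\theta^2\ell,\qquad\beta=\ell+3h.
\]
Every small $\beta$ arises in this way, and $h=O(\beta^{3-2/k})$. Mark three
equally spaced points $a_1,a_2,a_3$ on the circle $s=s_0$. Their mutual distances
are at most $\ell$.

We claim that every $z\in Y$ has $d_Y(z,a_i)\geq\ell-h$ for some $i$. Choose
$a_i$ whose longitude differs from that of $z$ by at least $2\pi/3$; if $z$ is
the tip, choose any $a_i$. Consider a path from $a_i$ to $z$, and let $H$ be its
largest distance from the circle $s=s_0$, measured along meridians. Along the
path, $\norm w\geq r-\theta H$. By Minkowski's inequality, its length is at least
\[
\sqrt{H^2+\big(\tfrac{2\pi}3\big)^2\max\{r-\theta H,0\}^2}
\geq\frac{\ell}{\sqrt{1+(2\pi\theta/3)^2}}\geq\ell-h.
\]
This includes paths through the tip, for which $r-\theta H\leq0$. The claim
follows.

Let $S=Y$ as a set. For distinct points, define $d_S=d_Y+2h$ if both are marked,
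and $d_S=d_Y+4h$ otherwise. This is a metric, and
$d_{GH}(S,(Y,d_Y))\leq2h$. By the claim, $[a_1,a_2,a_3]$ is a maximal simplex of
$\Ri_\beta(S)$. When $h<\ell/2$, its boundary can be filled by other triangles:
repeatedly bisect the three arcs between the marked points, and fill the
resulting fine polygon with a fine triangulation of the disk $s\leq s_0$. This
gives the cycle. When we pass to a finite sample, density is measured in $d_Y$.
\end{proof}

\section{Spaces with Curvature Bounded Below}\label{sec:cbb}
Let $X$ be as in Theorem~\ref{thm:cbb}, with volume given by the $n$--dimensional
Hausdorff measure. It is finite-dimensional and locally contractible
\cite{perelman}, hence an ANR. In this section a strictly concave function takes
the place of the apex. We call $F$ \emph{$(-1)$--concave} on an open set $\Omega$
if $F(\gamma(s))+s^2/2$ is concave for every unit-speed shortest path $\gamma$ in
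$\Omega$.

\subsection{Concave Functions}
We use standard comparison geometry; see \cite[Chapters 4 and 10]{bbi}. The
constants $m,C_1,C_2,\ldots$ depend only on $n$. The Bishop--Gromov inequality
gives a packing bound $m$ at all scales $\beta\leq1$, and
\begin{equation}\label{eq:volume}
\vol\B(x,r)\geq vr^n/C_1\qquad\text{for }r\leq1.
\end{equation}

Fix $y\in X$, a direction $\xi_0$ at $y$, and $\sigma,\rho\in(0,1]$. Let $P$ be
the set of points $q\in\B(y,\rho)$ joined to $y$ by a shortest path whose
direction $\xi_q$ at $y$ satisfies $|\cos\angle(\xi_0,\xi_q)|\leq\sigma$. Then
\begin{equation}\label{eq:slab}
\vol P\leq C_2\sigma\rho^n.
\end{equation}
To see this, recall that the space of directions at $y$ has a non-contracting map
$\iota$ to $\mathbb S^{n-1}$ that preserves distances to $\xi_0$
\cite[Section 10.6]{bbi}. Send $q\in P$ to the point of hyperbolic $n$--space
with polar coordinates $(d(y,q),\iota(\xi_q))$. This map is non-contracting by
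hinge comparison. Its image lies in the analogous subset of hyperbolic space,
whose volume is at most $C_2\sigma\rho^n$.

\begin{lemma}[Concave Functions at Every Scale]\label{lem:concave}
There is $C_3\geq1$ such that, for all $x\in X$ and $0<\beta\leq v^2/(2C_3)$, the
ball $\Omega=\B(x,(m+5)\beta)$ carries a $(-1)$--concave, $L$--Lipschitz function
with $L=C_3\beta/v^2$.
\end{lemma}
\begin{proof}
We may assume $C_1,C_2\geq1$. Set
\[
\sigma=\frac{v}{2\cdot4^nC_1C_2},\qquad K=\frac{12}{\sigma^2},\qquad
r=K(m+5)\beta,
\]
and define $C_3$ by $2r=C_3\beta/v^2$. Then $r\leq\frac14$ and
$\Omega=\B(x,r/K)$. Since the diameter is at least $1$, there is $o\in X$ with
$d(x,o)=2r$. Let $Q=\B(o,r)$. For $y\in\Omega$ and $q\in Q$, we have
$r/2\leq d(y,q)<4r$. Define
\[
F(y)=\frac1{\vol Q}\int_Q\psi\big(d(y,q)-d(x,q)\big)\,dq,
\qquad\text{where }\psi(u)=ru-\tfrac12Ku^2.
\]
For $|u|<r/K$ we have $0<\psi'(u)<2r$. So $F$ is $2r$--Lipschitz on $\Omega$.

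Let $\gamma$ be a unit-speed shortest path in $\Omega$, and let
$g_q(s)=d(\gamma(s),q)-d(x,q)$. By comparison, $g_q''\leq\coth(r/2)$ in the sense
of distributions. Hence
\[
(\psi\circ g_q)''\leq2r\coth(r/2)-K(g_q')^2\leq5-K(g_q')^2.
\]
Fix $s$. By the first variation formula, the right derivative $g_q'(s)$ is minus
the cosine of the angle between $\gamma$ and some shortest path from $\gamma(s)$
to $q$. By \eqref{eq:slab} with $\rho=4r$ and by \eqref{eq:volume}, the points
$q$ with $|g_q'(s)|\leq\sigma$ make up at most half the volume of $Q$. So the
average of $g_q'(s)^2$ over $Q$ is at least $\sigma^2/2$. Averaging the last
display gives $(F\circ\gamma)''\leq5-K\sigma^2/2=-1$.
\end{proof}

\subsection{Homotopy Equivalence}
Let $F$ be $(-1)$--concave and $L$--Lipschitz on an open set $\Omega$. From every
$y\in\Omega$ there is a gradient curve $s\mapsto\Phi_s(y)$, which has speed at
most $L$ and is defined until it leaves $\Omega$. As long as the shortest paths
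between the points involved stay in $\Omega$, we have
\begin{align}
\frac{d}{ds}\,d(\Phi_s(y),z)^2&\leq2\big(F(\Phi_s(y))-F(z)\big)-d(\Phi_s(y),z)^2
\quad\text{for almost all }s,\label{eq:evi}\\
d(\Phi_s(y),\Phi_s(z))&\leq\exp(-s)\,d(y,z).\label{eq:flow}
\end{align}
See \cite[Sections 1.3 and 2.1]{petrunin} or \cite[Chapter 16]{akp}.

\thmcbb*
\begin{proof}
Let $\beta\leq v^2/(2C_3)$ and $x\in X$, and take $F$, $\Omega$, and $L\geq\beta$
from Lemma~\ref{lem:concave}. Set $t=\beta^2/(4L^2)\leq\frac14$. On
$U=\B(x,(m+3)\beta)$, define $\phi=\Phi_t$ and $f=-F$.

Let $y,z\in U$ satisfy $d(y,z)<2\beta$ and $F(z)\geq F(y)$, and put
$D=\max\{d(y,z),\beta\}$. Up to time $t$, the flow moves points by at most
$tL\leq\beta/4$. So all shortest paths needed for \eqref{eq:evi} and
\eqref{eq:flow} stay in $\Omega$. We have
$F(\Phi_s(y))-F(z)\leq F(\Phi_s(y))-F(y)\leq L^2s$. Integrating \eqref{eq:evi}
gives
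\[
d(\phi(y),z)^2\leq\exp(-t)D^2+L^2t^2
\leq\Big(1-\frac{3t}4\Big)D^2+\frac{t\beta^2}4\leq\Big(1-\frac t4\Big)^2D^2.
\]
By \eqref{eq:flow}, also $d(\phi(y),\phi(z))\leq(1-t/4)D$. Thus $X$ is
$\tau$--contractive at every scale $\beta\leq v^2/(2C_3)$, with
$\tau=t/4=v^4/(16C_3^2)$. Theorem~\ref{thm:criterion} gives the result with
$c_n=1/(65C_3^2)$.
\end{proof}

\section{Conclusion}
A single Vietoris--Rips complex of a sufficiently accurate sample recovers the
homotopy type of any compact definable set. Noise of order $\beta^3$ is always
tolerated at small scales, and no smaller exponent works for all sets. For
subanalytic sets the same is true of the geodesic metric, without any curvature
bound.

Several questions remain. We have not bounded the threshold $\beta_0$ in terms of
the degrees and coefficients of defining polynomials. Our proof of
Theorem~\ref{thm:geo} uses Puiseux expansions, and we do not know whether the
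theorem holds in every o-minimal structure. We also do not know the optimal
powers of $v$ in Theorem~\ref{thm:cbb}. Finally, our results concern the abstract
complex. They do not settle the conjecture of \cite{majhi-graph} on its shadow in
$\R^N$, whose planar case is treated in \cite{kmm}.

\appendix
\section{Appendix}

\begin{proof}[Proof of Proposition~\ref{prop:anr}]
Embed $X$ isometrically in a Banach space, and let $\rho$ be a retraction of a
neighborhood onto $X$. By compactness, there is $\alpha\in(0,\beta/4)$ such that
every point $w$ within $\alpha$ of some $x\in X$ lies in that neighborhood and
satisfies $d(\rho(w),x)<\beta/4$. Define $T\colon\Ri_\alpha(X)\to X$ by applying
$\rho$ to the convex combination of vertices given by the barycentric
coordinates.

Cover $X$ by finitely many balls $\B(x_i,\alpha/2)$. A subordinate partition of
unity, read as barycentric coordinates at the $x_i$, defines a map
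$P\colon X\to\Ri_\alpha(X)$. Composing a straight-line homotopy with $\rho$ shows
that $T\circ P$ is homotopic to the identity.

For $\xi\in\Ri_\alpha(X)$, every vertex in the support of $P(T(\xi))$ is within
$\beta/4+\alpha/2$ of every vertex in the support of $\xi$. So the two points lie
in a common simplex of $\Ri_\beta(X)$. If
$\iota\colon\Ri_\alpha(X)\to\Ri_\beta(X)$ is the inclusion, a straight-line
homotopy gives $\iota\circ P\circ T\simeq\iota$. Since $\iota$ is a homotopy
equivalence, $P\circ T$ is homotopic to the identity. Hence
$X\simeq\Ri_\alpha(X)\simeq\Ri_\beta(X)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:path}]
Let $\eps_i\to0$ and $d_H(S_i,X)<h_i$, where $h_i/\eps_i\to0$. By
Theorem~\ref{thm:geo}, it suffices to show that $(S_i,d^{\eps_i})$ converges to
$(X,d_X)$ in the Gromov--Hausdorff distance; compare \cite{majhi-graph,kmt}. We
use the correspondence formed by the pairs at Euclidean distance less than $h_i$.
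Let $(y_i,a_i)$ and $(z_i,b_i)$ be any two such pairs, and put
$\ell_i=d_X(y_i,z_i)$. We must show that $d^{\eps_i}(a_i,b_i)-\ell_i\to0$.

Cut a shortest path from $y_i$ to $z_i$ into at most $1+\ell_i/(\eps_i-2h_i)$
arcs of length at most $\eps_i-2h_i$. Replacing the cut points by nearby sample
points gives
\[
d^{\eps_i}(a_i,b_i)\leq\ell_i+2h_i\Big(1+\frac{\ell_i}{\eps_i-2h_i}\Big)
=\ell_i+o(1).
\]
Conversely, suppose that $d^{\eps_i}(a_i,b_i)<\ell_i-c$ along a subsequence, for
some $c>0$. We may assume that $y_i\to y$ and $z_i\to z$, so that
$\ell_i\to d_X(y,z)$. There are polygonal paths from $a_i$ to $b_i$ of length
less than $\ell_i-c$ in the $(\eps_i+h_i)$--neighborhood of $X$. By the
Arzel\`a--Ascoli theorem and the lower semicontinuity of length, a subsequence
converges to a path in $X$ from $y$ to $z$ of length at most $d_X(y,z)-c$. This
is a contradiction.
\end{proof}

\end{document}
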